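\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An elementary proof of density and H\"older estimates\\
for a one-phase nonlocal free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipierro and Valdinoci proved two-sided density estimates and interior
H\"older bounds for the nonnegative minimizers of the sum of a Gagliardo
seminorm and a fractional perimeter. We give a short and self-contained proof
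of their theorem, with constants that depend only on the dimension and the
two fractional exponents.

The proof uses no extension and no harmonic replacement. It compares the
minimizer with its maximum with a bump function and with its product with a
cut-off.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}

In many free boundary problems a state function pays an elastic energy for
its oscillation, while the region that it occupies pays for its size or for
its interface. When distant points interact, both costs become nonlocal. The
first step towards regularity is then to bound the function and to show that
neither side of the interface can be too thin.

The classical models add to the Dirichlet integral a volume term~\cite{AC} or
a perimeter~\cite{ACKS}. The fractional perimeter of~\cite{CRS} was coupled
with the Dirichlet integral in~\cite{CSV}, and with a Gagliardo seminorm
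in~\cite{DSV}. For this last functional, density estimates and continuity in
the one-phase case are due to Dipierro and Valdinoci~\cite{DV}; see also the
survey~\cite{DVs}. Their proof, the only one that we know of, uses two
fractional harmonic replacements, one from~\cite{DVr} and one built in a
weighted space with an additional variable. The energy of the second is
estimated through a monotonicity theorem, Steiner symmetrization and a study
of the radial case. Harnack inequalities, Sobolev inequalities and interior
regularity theory complete the argument. For the related problem with a volume
term in place of the perimeter, the extension has been avoided
in~\cite{RW,ST}, by methods which still rely on harmonic replacements.

Our purpose is to prove the theorem of~\cite{DV} with none of these tools.
The deepest result that we quote is the Lebesgue differentiation theorem.

We work in the framework of~\cite{DSV,DV}. Let $n\ge1$ and
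$s,\sigma\in(0,1)$, and write $A^c:=\R^n\setminus A$. All sets and functions
are measurable. For a ball $\Omega\subset\R^n$, put
$Q_\Omega:=\R^{2n}\setminus(\Omega^c\times\Omega^c)$ and
$$
\Per_\sigma(E,\Omega):=\iint_{Q_\Omega\cap(E\times E^c)}
\frac{dx\,dy}{|x-y|^{n+\sigma}},\qquad
\F_\Omega(u,E):=\iint_{Q_\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy
+\Per_\sigma(E,\Omega).
$$
A pair $(u,E)$ is \emph{admissible} when $u\ge0$ a.e.\ in $E$ and $u\le0$
a.e.\ in $E^c$. An admissible pair of finite energy is \emph{minimizing in
$\Omega$} when $\F_\Omega(u,E)\le\F_\Omega(v,F)$ for all admissible $(v,F)$
with $u-v\in H^s(\R^n)$, $v=u$ a.e.\ in $\Omega^c$ and
$F\setminus\Omega=E\setminus\Omega$. As in~\cite{CSV,DV}, boundaries are
understood in the sense of measure: $x\in\partial E$ means that both $E$ and
$E^c$ have positive measure in every ball centered at~$x$.

The statement that we prove reads as follows.

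\begin{theorem}[Universal density and H\"older estimates]\label{MAIN}
Let $(u,E)$ be minimizing in $B_1$, with $u\ge0$ a.e.\ in $B_1^c$, and let
$0\in\partial E$. There are $c,C>0$, depending only on $n$, $s$ and $\sigma$,
such that
\begin{equation}\label{M1}
\min\big\{|B_r\cap E|,\,|B_r\setminus E|\big\}\ge cr^n
\qquad\text{for all } r\in(0,1],
\end{equation}
and
\begin{equation}\label{M2}
\|u\|_{L^\infty(B_{3/4})}+\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx\le C.
\end{equation}
If moreover $s>\sigma/2$, then, after modifying $u$ on a null set,
\begin{equation}\label{M3}
\|u\|_{C^{s-\frac\sigma2}(B_{1/4})}\le C.
\end{equation}
\end{theorem}

This contains Theorem~1.1 of~\cite{DV}. There, the integral in~\eqref{M2} is
assumed to be at most some $\Lambda$, on which the constants may depend, and
the conclusions are stated for $r\le1/2$, in $B_{1/2}$ and in $B_{r_0}$ with
$r_0<1/4$, respectively. It is already observed in Section~5 of~\cite{DV} that
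the density and $L^\infty$ constants do not depend on $\Lambda$. Here the bound
on the integral is part of the conclusion, and so the H\"older constant is
universal as well.

The main difficulty is the density of $E$, because removing a set $A$ from $E$
forces $u$ to vanish on $A$. Most of~\cite{DV} is devoted to showing that this
costs at most a multiple of $|A|$. Our point is that a multiple of
$|E\cap B_1|$ is enough, and that this weaker bound follows from multiplying
$u$ by a fixed cut-off (Lemma~\ref{CUT}). The size of $u$, tail included, is
controlled by a second explicit competitor whenever $E^c$ fills a definite
part of the ball (Lemma~\ref{TAIL}). This condition holds automatically when
$E$ is small. Thus a single decay lemma treats both sides of the free boundary.

The individual devices are known. The mean value property goes back to
M.~Riesz, and its form with regular kernels, monotone in the radius, is
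from~\cite{Sil}; we include a direct derivation valid for all $n$ and $s$.
Lemma~\ref{TAIL} exploits the interaction between positive and negative parts,
as in~\cite{CCV,Coz}; see also the tail estimates in~\cite{DKP,RW}. The identity
in Lemma~\ref{CUT} is the usual localization formula for nonlocal energies, see
e.g.~\cite{FLS}. In Lemma~\ref{DECAY}, the perimeter comparison and the
averaging over radii follow~\cite{CRS,CSV,DV}, and the isoperimetric bound is a
case of Lemma~6.1 in~\cite{DPV}. Propagating smallness down to a Lebesgue point
is in the spirit of~\cite{DCL}. The final distinction between points near to
and far from the zero set is standard, and appears in~\cite{DV} too.

\medskip

In Section~\ref{S:var} we derive a variational inequality for $u$, and in
Section~\ref{S:mean} we turn it into pointwise bounds. The two competitors are
studied in Section~\ref{S:energy}. Section~\ref{S:dens} contains the density
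estimates and the end of the proof of Theorem~\ref{MAIN}.

\section{A variational inequality}\label{S:var}

Here we fix the notation and compute the first variation in $u$, with $E$ held
fixed. From now on, $(u,E)$ is a \emph{one-phase minimizer}, that is, a
minimizing pair in $B_1$ with $u\ge0$ a.e.\ in $B_1^c$. The assumption
$0\in\partial E$ is not used until Subsection~\ref{S:end}. The letters $c,C$
denote positive constants depending only on $n$, $s$ and $\sigma$. We set
$$
\alpha:=s-\frac\sigma2,\qquad \omega(y):=(1+|y|)^{-n-2s},\qquad
P(E):=\Per_\sigma(E,B_1),
$$
$$
\E(f,g):=\iint_{Q_{B_1}}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+2s}}\,dx\,dy,
\qquad \E(f):=\E(f,f),
$$
and $L(A,B):=\iint_{A\times B}|x-y|^{-n-\sigma}\,dx\,dy$. We also fix a
radially nonincreasing function $\psi\in C_0^\infty(B_1)$ with $\psi=1$ in
$B_{1/2}$.

Suppose that $\E(f)<\infty$. Since $|x-y|^{-n-2s}\ge\omega(y)$ for $x\in B_1$,
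Fubini's theorem shows that $f^2\omega$, and hence $f\omega$, is integrable
over $\R^n$. In particular,
$$
X:=\{w:\ \E(w)<\infty,\ w=0\text{ a.e. in }B_1^c\}\subset H^s(\R^n),
$$
so the condition $u-v\in H^s(\R^n)$ holds for every $v$ of finite energy that
agrees with $u$ outside $B_1$. Moreover, writing $f=f^+-f^-$, we have
\begin{equation}\label{PM}
\E(f^+,f^-)=-2\iint_{Q_{B_1}}\frac{f^-(x)f^+(y)}{|x-y|^{n+2s}}\,dx\,dy\le0,
\qquad\text{and so}\qquad \E(f)\ge\E(f^+)+\E(f^-).
\end{equation}

\begin{lemma}\label{VAR}
We have $u\ge0$ a.e.\ in $\R^n$ and $u=0$ a.e.\ in $E^c$. Furthermore,
$$
\E(u,w)\ge0\qquad\text{for every $w\in X$ such that $w\le0$ a.e.\ in $E^c$.}
$$
\end{lemma}

\begin{proof}
Comparison with $(u^+,E)$ and~\eqref{PM} give $\E(u^-)=0$. As $u^-$ vanishes
outside $B_1$, it vanishes a.e. Admissibility then gives $u=0$ a.e.\ in $E^c$.
For $t>0$ the pair $((u+tw)^+,E)$ is a competitor, whence
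$\E(u)\le\E((u+tw)^+)\le\E(u+tw)$. Expand the last term, divide by $t$ and let
$t\to0$.
\end{proof}

If $B_r(x)\subseteq B_1$, then $(u,E)$ is minimizing in $B_r(x)$ too, because
$\F_{B_1}-\F_{B_r(x)}$ only involves pairs of points outside $B_r(x)$. Set
$$
u_{x,r}(y):=r^{-\alpha}u(x+ry),\qquad E_{x,r}:=\frac{E-x}{r}.
$$
This change of variables multiplies both terms of the energy by
$r^{\sigma-n}$. Therefore
\begin{equation}\label{SCALE}
\text{$(u_{x,r},E_{x,r})$ is a one-phase minimizer whenever
$B_r(x)\subseteq B_1$.}
\end{equation}

\section{Fractional mean values}\label{S:mean}

Lemma~\ref{VAR} says in particular that $u$ is $s$-subharmonic in $B_1$, and
$s$-harmonic in the balls contained in $E$. We use this information through the
following mean value property, in which $\gamma_r:=r^{-n}\gamma(\cdot/r)$.

\begin{lemma}\label{MEAN}
There is a function $\gamma\in C^1(\R^n)$, depending only on $n$ and $s$, with
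$|\gamma|+|\nabla\gamma|\le C\omega$ and the following property. After
modifying $u$ on a null set, for every ball $B_r(x)\subseteq B_1$,
$$
0\le u(x)\le(u*\gamma_r)(x),\qquad\text{and}\qquad
u(x)=(u*\gamma_r)(x)\quad\text{if }|B_r(x)\setminus E|=0.
$$
\end{lemma}

\begin{proof}
Let
$$
g(x):=\int_{\R^n}\frac{2\psi(x)-\psi(x+y)-\psi(x-y)}{|y|^{n+2s}}\,dy .
$$
This function is smooth and radial, and it equals
$-2\int\psi(y)|x-y|^{-n-2s}\,dy$ for $|x|\ge1$. Hence
$|g(x)|+|x|\,|\nabla g(x)|\le C\omega(x)$. We have the usual identity
\begin{equation}\label{PARTS}
\E(f,\psi)=\int_{\R^n}fg
\end{equation}
whenever $f\omega$ is integrable and the left side converges absolutely (remove
the region $|x-y|<\varepsilon$, use Fubini's theorem and let
$\varepsilon\to0$). The choices $f=1$ and $f=\chi_{B_\rho}$, the second being
allowed since $\psi$ is Lipschitz, give
\begin{equation}\label{SIGN}
\int_{\R^n}g=0,\qquad
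\int_{B_\rho}g=2\int_{B_\rho}\int_{B_\rho^c}
\frac{\psi(x)-\psi(y)}{|x-y|^{n+2s}}\,dy\,dx>0\quad\text{for all }\rho>0 .
\end{equation}
Define the smooth radial function $\Gamma(x):=\int_0^1t^{n-1}g(tx)\,dt$. For
$x\neq0$, polar coordinates and~\eqref{SIGN} show that
$$
\Gamma(x)=\frac1{n|B_{|x|}|}\int_{B_{|x|}}g>0
\qquad\text{and}\qquad
\Gamma(x)=-\int_1^\infty t^{n-1}g(tx)\,dt .
$$
The second formula gives $\Gamma+|\nabla\Gamma|\le C\omega$. Thus
$m:=\int\Gamma\in(0,\infty)$, and we take $\gamma:=\Gamma/m$.

Since $m\gamma_r(x)=\int_0^{1/r}t^{n-1}g(tx)\,dt$, we have
$m\,\partial_r\gamma_r(x)=-r^{-n-1}g(x/r)$. So, by~\eqref{PARTS}, if
$B_r(x)\subseteq B_1$,
$$
m\,\partial_r(u*\gamma_r)(x)=-\frac1r\int_{\R^n}u(x+ry)\,g(y)\,dy
=-r^{\alpha-1}\,\E(u_{x,r},\psi).
$$
By~\eqref{SCALE} and Lemma~\ref{VAR} with $w=-\psi$, this is nonnegative. It
is zero if $|B_r(x)\setminus E|=0$, because then $w=\psi$ is allowed as well.
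Consequently, at every $x\in B_1$, the quantity $(u*\gamma_r)(x)$ decreases to
a nonnegative limit as $r\searrow0$. Since $\int\gamma=1$,
$0\le\gamma\le C\omega$ and $u\omega$ is integrable, the limit is $u(x)$ at
every Lebesgue point. We take this limit as the value of $u(x)$, and both
claims follow.
\end{proof}

We keep this representative of $u$, and we measure its size at scale $r$ by
$$
T(x,r):=\int_{\R^n}u(x+ry)\,\omega(y)\,dy
=r^{2s}\int_{\R^n}\frac{u(y)}{(r+|x-y|)^{n+2s}}\,dy .
$$
It is clear from the last expression that
\begin{equation}\label{MOVE}
T(x',r')\le C\,T(x,r)\qquad\text{if }|x'-x|\le2r\text{ and }r/4\le r'\le r.
\end{equation}
Also, Lemma~\ref{MEAN} gives, for $B_r(x)\subseteq B_1$,
\begin{equation}\label{POINT}
u(x)\le C\,T(x,r)\qquad\text{and}\qquad
|\nabla(u*\gamma_r)(x)|\le Cr^{-1}\,T(x,r).
\end{equation}
Taking $r=1/4$ in~\eqref{POINT} and using~\eqref{MOVE}, we find in particular
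\begin{equation}\label{SUP}
\sup_{B_{3/4}}u\le C\,T(0,1).
\end{equation}

\section{Energy estimates for two competitors}\label{S:energy}

We now let the set $E$ vary. The first competitor enlarges $E$, and shows that
$u$ cannot be large if it vanishes on a sizeable set.

\begin{lemma}\label{TAIL}
We have $|B_{1/2}\setminus E|\;T(0,1)\le C$.
\end{lemma}

\begin{proof}
Let $f:=u-\psi$ and $v:=\max\{u,\psi\}=u+f^-=\psi+f^+$. The pair
$(v,E\cup B_1)$ is a competitor, so
$$
\E(u)-\E(v)\le P(E\cup B_1)\le L(B_1,B_1^c)\le C.
$$
On the other hand, since $2\E(f^-,\psi)\le\E(f^-)+\E(\psi)$,
$$
\E(v)-\E(u)=\E(v-u,v+u)=\E(f^-,\,2\psi-f^-+2f^+)\le\E(\psi)+2\E(f^+,f^-).
$$
Adding these inequalities we get $-\E(f^+,f^-)\le C$. Now $f^-=1$ a.e.\ in
$B_{1/2}\setminus E$, and $f^+\ge(u-1)^+$. Hence, by~\eqref{PM},
$$
|B_{1/2}\setminus E|\int_{\R^n}(u-1)^+\,\omega
\le\int_{B_{1/2}}\int_{\R^n}\frac{f^-(x)f^+(y)}{|x-y|^{n+2s}}\,dy\,dx\le C.
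$$
The claim follows, because $u\le1+(u-1)^+$ and $\omega$ is integrable.
\end{proof}

The second competitor shrinks $E$. The resulting estimate takes the place of
Sections~2--4 of~\cite{DV}.

\begin{lemma}\label{CUT}
For every $A\subseteq E\cap B_{1/4}$,
$$
P(E)-P(E\setminus A)\le C\,T(0,1)^2\,|E\cap B_1|.
$$
\end{lemma}

\begin{proof}
Let $\zeta(x):=1-\psi(2x)$, so that $\zeta=0$ in $B_{1/4}$ and $\zeta=1$
outside $B_{1/2}$. The function $w:=(1-\zeta^2)u$ belongs to $X$, since
$u\in L^2(B_1)$ and
$$
|w(x)-w(y)|\le|u(x)-u(y)|+C\,u(x)\min\{1,|x-y|\}.
$$
It vanishes a.e.\ in $E^c$, so $\E(u,w)\ge0$ by Lemma~\ref{VAR}. We integrate
the identity
$$
(pa-qb)^2=(a-b)(p^2a-q^2b)+ab\,(p-q)^2
$$
with $a=u(x)$, $b=u(y)$, $p=\zeta(x)$ and $q=\zeta(y)$, and we obtain
$$
\E(\zeta u)=\E(u,u-w)+I\le\E(u)+I,\qquad
I:=\iint_{Q_{B_1}}u(x)\,u(y)\,
\frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .
$$
As $(\zeta u,E\setminus A)$ is a competitor, $P(E)-P(E\setminus A)\le I$.

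The integrand of $I$ is symmetric, and it vanishes unless $x$ or $y$ lies in
$B_{1/2}$. For $x\in B_{1/2}$, by~\eqref{SUP},
$$
\int_{\R^n}u(y)\,\frac{|\zeta(x)-\zeta(y)|^2}{|x-y|^{n+2s}}\,dy
\le C\int_{B_{3/4}}\frac{u(y)\,dy}{|x-y|^{n+2s-2}}
+C\int_{B_{3/4}^c}u\,\omega\le C\,T(0,1).
$$
Using~\eqref{SUP} again, and the fact that $u=0$ a.e.\ in $E^c$, we conclude
that
\[
I\le C\,T(0,1)\int_{B_{1/2}}u\le C\,T(0,1)^2\,|E\cap B_1|.\qedhere
\]
\end{proof}

\section{Density estimates}\label{S:dens}

The two sides of the free boundary can now be handled together. In this
section, $G$ stands for either $E$ or $E^c$. Note that $P(E)=P(E^c)$.

\subsection{Density estimates from both sides}

We first show that a small density persists at the next scale.

\begin{lemma}\label{DECAY}
There is $\delta\in(0,|B_{1/2}|/2]$, depending only on $n$, $s$ and $\sigma$,
such that
$$
|G\cap B_1|\le\delta\qquad\text{implies}\qquad|G\cap B_{1/8}|\le8^{-n}\delta.
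$$
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$. For $\rho\in(1/8,1/4)$,
let $A:=G\cap B_\rho$. We claim that
\begin{equation}\label{ALMOST}
P(G)-P(G\setminus A)\le C\delta.
\end{equation}
If $G=E^c$, the left side is nonpositive, since $(u,E\cup A)$ is a competitor.
If $G=E$, then $|B_{1/2}\setminus E|\ge|B_{1/2}|/2$. Thus $T(0,1)\le C$ by
Lemma~\ref{TAIL}, and~\eqref{ALMOST} follows from Lemma~\ref{CUT}.

The left side of~\eqref{ALMOST} equals $L(A,G^c)-L(A,G\setminus A)$. Both terms
are finite, because $P(G)<\infty$ and $G\setminus A\subseteq B_\rho^c$.
Therefore
\begin{equation}\label{UP}
L(A,A^c)=L(A,G^c)+L(A,G\setminus A)\le C\delta+2L(A,B_\rho^c)
\le C\delta+C\int_{G\cap B_\rho}\frac{dx}{(\rho-|x|)^{\sigma}} .
\end{equation}
On the other hand, if $|A|>0$ and $x\in A$, the ball of volume $2|A|$ centered
at $x$ meets $A^c$ in a set of measure at least $|A|$. So
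$\int_{A^c}|x-y|^{-n-\sigma}\,dy\ge c|A|^{-\sigma/n}$, and
\begin{equation}\label{DOWN}
L(A,A^c)\ge c\,|A|^{1-\frac\sigma n}\ge c\,|G\cap B_{1/8}|^{1-\frac\sigma n}.
\end{equation}
We combine~\eqref{UP} and~\eqref{DOWN} and integrate in $\rho$. As $\sigma<1$,
this gives
$$
|G\cap B_{1/8}|^{1-\frac\sigma n}
\le C\delta+C\int_{G\cap B_{1/4}}\int_{|x|}^{1/4}
\frac{d\rho}{(\rho-|x|)^\sigma}\,dx\le C\delta .
$$
It remains to take $\delta$ so small that
$(C\delta)^{\frac n{n-\sigma}}\le8^{-n}\delta$.
\end{proof}

Iterating this at a Lebesgue point, we obtain:

\begin{corollary}\label{DENS}
If $B_r(z)\subseteq B_1$ and $|G\cap B_{r/2}(z)|>0$, then
$|G\cap B_r(z)|\ge2^{-n}\delta r^n$.
\end{corollary}

\begin{proof}
Pick a point $x\in B_{r/2}(z)$ at which $G$ has density one, and let
$r_k:=8^{-k}r/2$. If the claim fails, then
$|G\cap B_{r_k}(x)|\le\delta r_k^n$ holds for $k=0$, since
$B_{r/2}(x)\subseteq B_r(z)$. By~\eqref{SCALE} and Lemma~\ref{DECAY}, it then
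holds for all $k$. As $\delta<|B_1|$, this contradicts the choice of $x$.
\end{proof}

Next we deduce the growth of $u$ away from the closed set
$$
Z:=\{z\in\R^n:\ |B_\rho(z)\setminus E|>0\text{ for all }\rho>0\}
\supseteq\partial E .
$$

\begin{corollary}\label{GROWTH}
If $z\in Z$ and $B_r(z)\subseteq B_1$, then $T(z,r)\le Cr^\alpha$.
\end{corollary}

\begin{proof}
Corollary~\ref{DENS} gives $|B_{r/2}(z)\setminus E|\ge cr^n$, that is
$|B_{1/2}\setminus E_{z,r}|\ge c$. Hence Lemma~\ref{TAIL}, applied to
$(u_{z,r},E_{z,r})$, yields $r^{-\alpha}\,T(z,r)=\int u_{z,r}\,\omega\le C$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{MAIN}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Since $0\in\partial E$, Corollary~\ref{DENS} applies at $z=0$ to both $E$ and
$E^c$, which proves~\eqref{M1}. Corollary~\ref{GROWTH} gives $T(0,1)\le C$, and
this and~\eqref{SUP} prove~\eqref{M2}.

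Assume now that $\alpha>0$, and take distinct points $x,y\in B_{1/4}$. Let
$z\in Z$ be a point nearest to $x$, and set
$$
h:=|x-y|,\qquad d:=|x-z|=\dist(x,Z),\qquad r:=\max\{d,h\}.
$$
As $0\in Z$, we have $d<1/4$. Thus $|z|<1/2$ and $r<1/2$, so that
$B_r(z)\subseteq B_1$. Every point $p$ of the segment $[x,y]$ satisfies
$|p-z|\le2r$ and $B_{r/2}(p)\subseteq B_1$. Hence \eqref{POINT}, \eqref{MOVE}
and Corollary~\ref{GROWTH} give
\begin{equation}\label{SEG}
0\le u(p)\le Cr^\alpha\qquad\text{and}\qquad
|\nabla(u*\gamma_{r/2})(p)|\le Cr^{\alpha-1}\qquad\text{for all }p\in[x,y].
\end{equation}
If $d\le2h$, then $r\le2h$, and the first bound gives
$|u(x)-u(y)|\le Ch^\alpha$.

If $d>2h$, then $r=d$ and $B_{r/2}(p)\subseteq B_d(x)$ for all $p\in[x,y]$.
The ball $B_d(x)$ does not meet $Z$, so it is covered by countably many balls
in which $E^c$ is negligible. Thus $|B_d(x)\setminus E|=0$, and
Lemma~\ref{MEAN} shows that $u=u*\gamma_{r/2}$ on $[x,y]$. Since $\alpha<1$ and
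$h\le r$, the second bound in~\eqref{SEG} gives
$$
|u(x)-u(y)|\le Chr^{\alpha-1}\le Ch^\alpha .
$$
Together with~\eqref{M2}, this proves~\eqref{M3}.
\end{proof}

We close with a remark on the role of the sign. The argument relies on the fact
that $u$ vanishes in $E^c$, which makes $(u,E\cup A)$ a competitor in
Lemma~\ref{DECAY} and gives $f^-=1$ on $B_{1/2}\setminus E$ in
Lemma~\ref{TAIL}. Neither property is available for minimizers that change
sign, and the two-phase question raised in~\cite{DV} is not addressed here.

\end{document}
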